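\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\hc}{\widehat{\chi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

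\title{Solving the modified $J$-equation by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's theorem that the modified $J$-equation on a compact K\"ahler manifold is solvable exactly when the modified $J$-functional is coercive. The original proof constructs a singular subsolution and then regularizes it. We show that a time average of a perturbed flow is already a smooth subsolution. This rests on an elementary inequality, which bounds the oscillation of a K\"ahler potential by its energy and the logarithm of its Laplacian bound. The same averaging, combined with the maximum principle, gives a short proof of the Nakai--Moishezon type criterion on smooth projective toric varieties.
\end{abstract}

\maketitle
\tableofcontents

%==============Section 1==========================
\section{Introduction}

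Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $T$ is a real torus in the reduced automorphism group $\Aut_{\rm red}(X)$, with Lie algebra $\ft$. We fix $T$-invariant K\"ahler forms $\omega\in\alpha$ and $\hc\in\beta$, and a holomorphic vector field $v$ with $\Im v\in\ft$. Writing $\ddc=\frac{\sqrt{-1}}{2\pi}\p\bar\p$ and $\chi_\phi=\hc+\ddc\phi$, we put
\[
\cH=\{\phi\in C^\infty(X;\R)^T \mid \chi_\phi>0\}.
\]
For $\phi\in\cH$, the normalized Hamiltonian of $v$ is the real function $\theta_v(\chi_\phi)$ with
\[
i_v\chi_\phi=\frac{\sqrt{-1}}{2\pi}\bar\p\theta_v(\chi_\phi),\qquad \int_X\theta_v(\chi_\phi)\,\chi_\phi^n=0 .
\]

\subsection{Background and motivation}
The modified $J$-equation of Li--Shi \cite{LS16} is
\begin{equation}\label{eq:J}
\Tr_{\chi_\phi}\omega=c_X+\theta_v(\chi_\phi),\qquad c_X=\frac{n\,\alpha\cdot\beta^{n-1}}{\beta^n}.
\end{equation}
Its solutions are the critical points on $\cH$ of the modified $J$-functional
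\begin{equation}\label{eq:Jfunctional}
J_v^\omega(\phi)=\int_0^1\!\!\int_X\phi\,\big(\Tr_{\chi_{s\phi}}\omega-c_X-\theta_v(\chi_{s\phi})\big)\chi_{s\phi}^n\,ds .
\end{equation}
This functional is called \emph{coercive} if there are constants $\delta,B>0$ such that
\[
J_v^\omega(\phi)\geq\delta I(\phi)-B\quad\text{for all }\phi\in\cH,\qquad\text{where } I(\phi)=\int_X\phi\,(\hc^n-\chi_\phi^n).
\]

For $v=0$, equation \eqref{eq:J} is the $J$-equation of Donaldson \cite{Don99} and Chen \cite{Che00}. Song--Weinkove \cite{SW08} proved that it is solvable whenever it has a smooth subsolution, and Li--Shi extended this to general $v$. Collins--Sz\'ekelyhidi \cite{CS17} proved for $v=0$ that solvability is equivalent to coercivity. Takahashi \cite{Tak22} proved the same for general $v$.

The hard step in \cite{CS17,Tak22} is to pass from coercivity to a smooth subsolution. One perturbs the flow and extracts a weak limit, which is a current with zero Lelong numbers. One then mollifies this current in charts and glues the pieces by the method of B{\l}ocki--Ko{\l}odziej \cite{BK07}. Since mollification does not commute with $v$, the argument of \cite{Tak22} is carried out on the product of $X$ with an annulus, where the vector field can be straightened.

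Other tools have since become available for equations without a vector field. Fang--Ma \cite{FM26} and Liu \cite{Liu26} regularize singular subsolutions by Demailly's global method and by Bergman kernels, respectively. Chen--Ghosh--Wang \cite{CGW26} extend the equivalence with coercivity to generalized Monge--Amp\`ere equations. Chen--Liu--Nie \cite{CLN26} obtain it for Hessian type equations by passing through a numerical criterion of the kind first proved by G.~Chen \cite{Che21}. Our argument needs neither regularization nor a numerical criterion.

\subsection{Main results}
Our main purpose is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{Tak22}}]\label{thm:main}
Equation \eqref{eq:J} has a solution $\phi\in\cH$ if and only if $J_v^\omega$ is coercive.
\end{thm}

Changing $\omega$ within its class changes $J_v^\omega$ by a bounded amount, which gives the following consequence.

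\begin{cor}[{\cite[Theorem 1.3]{Tak22}}]\label{cor:class}
If \eqref{eq:J} is solvable for one $T$-invariant K\"ahler form $\omega\in\alpha$, then it is solvable for all of them.
\end{cor}

The method also gives the toric theorem of \cite{Tak22}, which for $v=0$ is due to \cite{CS17}. Put $m_X=c_X+\min_X\theta_v(\hc)$.

\begin{thm}[{\cite[Theorem 1.7]{Tak22}}]\label{thm:toric}
Suppose that $X$ is a smooth projective toric variety and that $T$ is its compact torus. Then \eqref{eq:J} has a solution in $\cH$ if and only if $m_X>0$ and
\begin{equation}\label{eq:numerical}
\int_Y\Big(\big(c_X+\theta_v(\chi)\big)\chi^p-p\,\omega\wedge\chi^{p-1}\Big)>0
\end{equation}
for every irreducible toric subvariety $Y$ of dimension $p\in\{1,\dots,n-1\}$. Here $\chi\in\beta$ is a $T$-invariant K\"ahler form, and the integral does not depend on its choice.
\end{thm}

We do not address the conjectural extension of Theorem \ref{thm:toric} to arbitrary $X$ in \cite{Tak22}.

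\subsection{Contributions}
Following \cite{CS17,Tak22}, we use the perturbed flow
\begin{equation}\label{eq:introflow}
\dot\phi=c_X+\theta_v(\chi_\phi)-\Big(\Tr_{\chi_\phi}\omega-\e\,\frac{\omega^n}{\chi_\phi^n}\Big),\qquad\phi_0=0,
\end{equation}
with $\e>0$ small. We never take a limit of it. The operator in parentheses is convex, so by Jensen's inequality the average of $\phi_t$ over $[0,\tau]$ is a smooth subsolution as soon as $\phi_\tau>0$ everywhere. The perturbation makes $\sup_X\phi_t$ grow at least linearly. It is therefore enough to prove $\osc_X\phi_t=o(t)$.

Coercivity bounds the energy of $\phi_t$, and the estimate that gives long-time existence reads $\Tr_\omega\chi_{\phi_t}\leq Ce^{Ct}$. Our main observation is that these two bounds suffice, because the oscillation depends only logarithmically on the Laplacian (Lemma \ref{lem:osc}). They give
\[
\osc_X\phi_t=O\big(t^{n/(n+1)}\big).
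\]
This replaces the weak limit, the mollification, the gluing and the annulus construction. To our knowledge the argument is new even for $v=0$. In the toric case we prove $\phi_\tau>0$ with a barrier instead. This replaces the interior estimates of \cite{CS17,Tak22}, which rely on a constant rank theorem and a blow-up argument.

Several ingredients come from earlier work. The flow estimates in Section \ref{sec:flow} are those of \cite{Che04,Wei04,Wei06,SW08,LS16,CS17}. The perturbation of $\omega$ in Section \ref{sec:converse} is from \cite{CS17}, and the toric barrier condenses the gluing along strata in \cite{CS17,Tak22}. Averaging in time is a familiar device for convex Hamilton--Jacobi equations, and Liu \cite{Liu26} uses convexity and time averages to identify weak limits of the $J$-flow. Lemma \ref{lem:osc} is in the spirit of the Brezis--Gallouet inequality \cite{BG80} and is related to the Moser--Trudinger inequalities of \cite{BB22}.

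We prove everything we need about equation \eqref{eq:J}, including the theorem of Li--Shi. Beyond textbook K\"ahler and toric geometry, we quote only standard parabolic existence and regularity theory.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects elementary facts. Section \ref{sec:flow} treats the flow and its time averages. Theorem \ref{thm:main} and Corollary \ref{cor:class} are proved in Section \ref{sec:coercive}, and Theorem \ref{thm:toric} in Section \ref{sec:toric}.

%==============Section 2==========================
\section{Preliminaries}\label{sec:prelim}

In local coordinates we write $\omega=\frac{\sqrt{-1}}{2\pi}g_{j\bar k}\,dz^j\wedge d\bar z^k$, and we write $h_{j\bar k}$ for the corresponding coefficients of $\chi_\phi$. The letter $C$ denotes a positive constant that may change from line to line and never depends on time.

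\subsection{Convexity properties}
For a positive definite Hermitian matrix $A$ with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, set
\[
Q(A)=\Tr A^{-1},\qquad P(A)=Q(A)-\frac1{\lambda_n},\qquad F_\e(A)=Q(A)-\frac{\e}{\det A}.
\]
We apply these functions to positive $(1,1)$-forms by using $\omega$-unitary frames. Thus $Q(\chi)=\Tr_\chi\omega$, and $Q(\chi)\leq Q(\chi')$ if $\chi\geq\chi'>0$.

\begin{lem}[cf.\ {\cite[Section 2]{CS17}}]\label{lem:convex}
Let $K>0$ and $0\leq\e\leq\e_K:=\frac1{(n+1)K^{n-1}}$. The set $\cM_K=\{A>0\mid Q(A)<K\}$ is convex, and on this set:
\begin{enumerate}
\item $\max\{P,Q/2\}\leq F_\e\leq Q$;
\item $dF_\e(A)[B]=-\Tr(GB)$ for a matrix $G$ with $\frac12A^{-2}\leq G\leq A^{-2}$;
\item $F_\e$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
On $\cM_K$ we have $\lambda_i^{-1}<K$ for all $i$, so
\[
\frac{\e}{\det A}\leq\frac1{(n+1)\lambda_n}.
\]
This gives (1). It also gives (2), since $G=A^{-2}-\frac{\e}{\det A}A^{-1}$. For Hermitian $B$ put $Z=A^{-1/2}BA^{-1/2}$. Then
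\[
d^2F_\e(A)[B,B]=2\Tr(A^{-1}Z^2)-\e\,\frac{(\Tr Z)^2+\Tr Z^2}{\det A}
\geq\Big(\frac2{\lambda_n}-\frac{(n+1)\e}{\det A}\Big)\Tr Z^2\geq0 .
\]
The case $\e=0$ shows that $Q$ is convex on all positive matrices. Hence $\cM_K$ is convex, and (3) follows.
\end{proof}

\subsection{Hamiltonians and subsolutions}\label{sec:ham}
Let $w_0=c_X+\theta_v(\hc)$. For any smooth real function $\phi$ define
\[
w_\phi=w_0+(\Re v)(\phi).
\]
Both $w_0$ and $\Re v$ are $T$-invariant. If $\phi\in\cH$, then $(\Re v)(\phi)=v(\phi)$, and so
\begin{equation}\label{eq:ham}
\p_{\bar k}w_\phi=v^jh_{j\bar k}.
\end{equation}
In particular $v$ vanishes at the extreme points of $w_\phi$, and there $w_\phi=w_0$. Therefore
\begin{equation}\label{eq:wbound}
\min_Xw_0\leq w_\phi\leq\max_Xw_0\qquad(\phi\in\cH).
\end{equation}

Let $f_1,f_2$ be invariant real functions. By \eqref{eq:ham} and integration by parts, the derivative of $\int_Xf_1w_\phi\chi_\phi^n$ with respect to $\phi$ in the direction $f_2$ is
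\begin{equation}\label{eq:symmetric}
\int_Xf_1\big(v(f_2)+w_\phi\Tr_{\chi_\phi}\ddc f_2\big)\chi_\phi^n=-\int_Xw_\phi\,h^{j\bar k}\,\p_jf_2\,\p_{\bar k}f_1\,\chi_\phi^n .
\end{equation}
The left side is real, so the right side is symmetric in $f_1$ and $f_2$. Taking $f_1=1$ shows that $\int_Xw_\phi\chi_\phi^n$ is independent of $\phi\in\cH$. Consequently $w_\phi=c_X+\theta_v(\chi_\phi)$, and \eqref{eq:J} becomes
\[
Q(\chi_\phi)=w_\phi .
\]
We call $\phi\in\cH$ a \emph{subsolution} if $P(\chi_\phi)<w_\phi$ on $X$. Every solution is a subsolution.

\subsection{Functionals on the space of K\"ahler potentials}
Let $V=\beta^n$. For any K\"ahler potential $\phi$, invariant or not, put
\begin{equation}\label{eq:E}
E(\phi)=\int_0^1\!\!\int_X\phi\,\chi_{s\phi}^n\,ds=\frac1{n+1}\sum_{k=0}^n\int_X\phi\,\hc^k\wedge\chi_\phi^{n-k},
\end{equation}
and
\[
J(\phi)=\int_X\phi\,\hc^n-E(\phi),\qquad \Lambda(\phi)=V\sup_X\phi-E(\phi)\geq0 .
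\]
We use the following standard facts (see \cite{GZ17}). The differential of $E$ at $\phi$ is $\chi_\phi^n$, and $E$ is concave along line segments, so
\begin{equation}\label{eq:concave}
E(\phi)\leq E(\psi)+\int_X(\phi-\psi)\chi_\psi^n .
\end{equation}
Integration by parts gives $0\leq J\leq\frac n{n+1}I$. Green's formula gives
\begin{equation}\label{eq:L1}
\int_X\big(\sup_X\phi-\phi\big)\,\hc^n\leq C .
\end{equation}
Hence $\Lambda\leq I+C$.

By the symmetry of \eqref{eq:symmetric}, the one-form $(Q(\chi_\phi)-w_\phi)\chi_\phi^n=n\,\omega\wedge\chi_\phi^{n-1}-w_\phi\chi_\phi^n$ on $\cH$ is closed. Thus along any smooth path in $\cH$,
\begin{equation}\label{eq:dJ}
\frac d{dt}J_v^\omega(\phi)=\int_X\dot\phi\,\big(Q(\chi_\phi)-w_\phi\big)\chi_\phi^n .
\end{equation}
In particular $J_v^\omega$ is unchanged when a constant is added to $\phi$.

Finally, by compactness, every $x\in X$ is the center of a coordinate ball $\{|z|<1\}$ on which $\omega$ and $\hc$ are comparable to $\ddc|z|^2$, with constants independent of $x$. Write $B_r=\{|z|<r\}$, and let $|B_r|$ be its Euclidean volume. If $\ddc f\geq-M\omega$ with $M\geq0$, then $f+CM|z|^2$ is plurisubharmonic, and therefore
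\begin{equation}\label{eq:mean}
f(x)\leq\frac1{|B_r|}\int_{B_r}f+CMr^2\qquad(0<r<1).
\end{equation}

%==============Section 3==========================
\section{The modified $J$-flow}\label{sec:flow}

\subsection{Long-time existence and time averages}\label{sec:longtime}
Given $\phi_0\in\cH$, choose
\[
K>2\big(\max_XQ(\chi_{\phi_0})+\osc_Xw_0\big),\qquad 0\leq\e\leq\e_K .
\]
We consider the flow
\begin{equation}\label{eq:flow}
\dot\phi_t=w_{\phi_t}-F_\e(\chi_t),\qquad\chi_t:=\chi_{\phi_t},
\end{equation}
starting at $\phi_0$. The mean value of $\dot\phi_t$ with respect to $\chi_t^n$ is the constant
\begin{equation}\label{eq:kappa}
\kappa=\frac1V\int_X\big(w_0\hc^n-n\,\omega\wedge\hc^{n-1}+\e\,\omega^n\big).
\end{equation}
By the choice of $c_X$ we have $\kappa=\e\alpha^n/V$. Nothing else in this subsection uses the normalization of $w_0$. Its results therefore also hold on any $T$-invariant compact connected complex submanifold, with the restricted data and with $\kappa$ defined by \eqref{eq:kappa} on that submanifold.

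\begin{prop}\label{prop:flow}
The flow \eqref{eq:flow} exists in $\cH$ for all $t\geq0$, and it satisfies
\[
Q(\chi_t)<K,\qquad\Tr_\omega\chi_t\leq Ce^{Ct},\qquad E(\phi_t)=E(\phi_0)+\kappa Vt .
\]
If $|\phi_t|$ and $\Tr_\omega\chi_t$ are bounded uniformly in $t$, then so are all derivatives of $\phi_t$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:convex}, the equation is parabolic while $Q(\chi_t)<K$. So a solution exists for a short time, and it is $T$-invariant by uniqueness. The formula for $E$ follows from \eqref{eq:kappa}.

The linearization of the right side of \eqref{eq:flow} is $L=G^{p\bar q}\p_p\p_{\bar q}+\Re v$. Since $(\p_t-L)\dot\phi=0$, the function $\dot\phi_t$ stays between the extreme values of $\dot\phi_0$. Lemma \ref{lem:convex}(1) and \eqref{eq:wbound} then give
\[
Q(\chi_t)\leq2F_\e(\chi_t)=2(w_{\phi_t}-\dot\phi_t)\leq2\big(\max_XQ(\chi_{\phi_0})+\osc_Xw_0\big)<K .
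\]
So $Q(\chi_t)$ stays a fixed distance below $K$, and $G$ is bounded.

Let $u=\Tr_\omega\chi_t$, let $\nabla$ be the connection of $\omega$, and let $\Delta=g^{j\bar k}\p_j\p_{\bar k}$. We compute in $\omega$-normal coordinates. Closedness of $\chi_t$ means $\nabla_jh_{p\bar q}=\nabla_ph_{j\bar q}$. With \eqref{eq:ham}, this gives
\[
\Delta w_{\phi_t}=\sum_j\nabla_j(v^ph_{p\bar j})\leq v(u)+Cu,\qquad
\sum_j\nabla_{\bar j}\nabla_jh_{p\bar q}=\p_p\p_{\bar q}u+\Rm*\,h .
\]
Applying $\Delta$ to \eqref{eq:flow}, we obtain
\begin{equation}\label{eq:trace}
(\p_t-L)u\leq Cu-\cR,\qquad\cR:=\sum_jd^2F_\e[\nabla_jh,\nabla_{\bar j}h].
\end{equation}
The matrices $\nabla_jh$ and $\nabla_{\bar j}h$ are adjoint to each other, so $\cR\geq0$ by convexity. The maximum principle yields $u\leq Ce^{Ct}$.

It remains to apply standard regularity theory. We use the parabolic Evans--Krylov estimate for complex Hessians (\cite{TWWY15}; see also \cite[Section 5]{Chu16}) in the following form. Suppose that $\dot\phi+F(\chi_\phi)=f$, where $\chi_\phi$ takes values in a compact convex set of matrices on which $F$ is smooth and convex and $-dF$ is positive definite. Then $\phi$ satisfies an interior parabolic $C^{2,\gamma}$ estimate, for some $\gamma>0$, in terms of $\sup|\phi|$ and a H\"older norm of $f$.

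Take a time interval on which $\phi_t$ and $u$ are bounded. There $(\p_t-\Delta)\phi$ is bounded, so $\nabla\phi$, and hence $f=w_\phi$, is bounded in a H\"older norm by the $L^p$ theory of the heat equation. The Evans--Krylov and Schauder estimates now bound all derivatives of $\phi_t$. This proves the last assertion. It also proves long-time existence, because $\phi_t$ and $u$ are bounded on every finite interval.
\end{proof}

The next lemma is our source of subsolutions.

\begin{lem}\label{lem:average}
Let $\phi_0=0$, and suppose that $\phi_\tau>0$ on $X$ for some $\tau>0$. Then $\bar\phi=\frac1\tau\int_0^\tau\phi_t\,dt$ belongs to $\cH$ and satisfies
\[
P(\chi_{\bar\phi})\leq F_\e(\chi_{\bar\phi})<w_{\bar\phi}.
\]
\end{lem}

\begin{proof}
At each point, $\chi_{\bar\phi}$ is an average of elements of the convex set $\cM_K$. The function $F_\e$ is convex there, and $w_\phi$ is affine in $\phi$. Hence
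\[
P(\chi_{\bar\phi})\leq F_\e(\chi_{\bar\phi})\leq\frac1\tau\int_0^\tau F_\e(\chi_t)\,dt=\frac1\tau\int_0^\tau(w_{\phi_t}-\dot\phi_t)\,dt=w_{\bar\phi}-\frac{\phi_\tau}\tau<w_{\bar\phi}.\qedhere
\]
\end{proof}

\subsection{Convergence for $\e=0$}
The following result is due to Li--Shi \cite{LS16}, and to Song--Weinkove \cite{SW08} when $v=0$. We include a proof for completeness.

\begin{prop}\label{prop:subsolution}
If a subsolution exists, then \eqref{eq:J} has a solution in $\cH$, and this solution minimizes $J_v^\omega$ on $\cH$.
\end{prop}

\begin{proof}
Choose $\psi\in\cH$ and $\eta>0$ with $P(\chi_\psi)\leq w_\psi-2\eta$. Run \eqref{eq:flow} with $\e=0$ from an arbitrary $\phi_0\in\cH$. Then $\kappa=0$, so $E(\phi_t)$ is constant.

\smallskip\noindent
\textbf{Step 1: the trace estimate.}
At a point, choose $\omega$-normal coordinates in which $h=\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\leq\dots\leq\lambda_n$. Then $G=\diag(\lambda_p^{-2})$. Since $\p_pu=\sum_q\nabla_qh_{p\bar q}$, the Cauchy--Schwarz inequality gives
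\[
\frac1u\sum_p\frac{|\p_pu|^2}{\lambda_p^2}\leq\sum_{p,q}\frac{|\nabla_qh_{p\bar q}|^2}{\lambda_p^2\lambda_q}
\leq\sum_{j,p,q}\Big(\frac1{\lambda_p^2\lambda_q}+\frac1{\lambda_p\lambda_q^2}\Big)|\nabla_jh_{p\bar q}|^2=\cR .
\]
So \eqref{eq:trace} implies $(\p_t-L)\log u\leq C_1$ for a constant $C_1>0$.

Let $b=(b_{p\bar q})$ be the matrix of $\chi_\psi$. We have $b_{p\bar p}\lambda_p^{-2}-2\lambda_p^{-1}\geq-1/b_{p\bar p}$, and
\[
\sum_{p<n}\frac1{b_{p\bar p}}\leq\sum_{p<n}(b^{-1})_{p\bar p}\leq P(\chi_\psi).
\]
Therefore
\[
(\p_t-L)(\phi_t-\psi)=w_\psi+\sum_p\Big(\frac{b_{p\bar p}}{\lambda_p^2}-\frac2{\lambda_p}\Big)\geq w_\psi-P(\chi_\psi)-\frac2{\lambda_n}\geq2\eta-\frac2{\lambda_n}.
\]
Put $N=C_1/\eta$. If $\log u-N(\phi_t-\psi)$ attains its maximum over $X\times[0,\tau]$ at a positive time, then $\lambda_n\leq2/\eta$ at that point. It follows that
\begin{equation}\label{eq:weighted}
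u\leq Ce^{N(\phi_t-m)}\quad\text{on }X\times[0,\tau],\qquad m:=\min_{X\times[0,\tau]}\phi_t,
\end{equation}
with $C$ independent of $\tau$.

\smallskip\noindent
\textbf{Step 2: the $C^0$ estimate.}
Suppose that $m$ is attained at $(x_0,t_0)$, and let $f=e^{-N(\phi_{t_0}-m)}$. Then $0<f\leq1=f(x_0)$, and \eqref{eq:weighted} gives
\[
\ddc f\geq-Nf\chi_{t_0}\geq-C\omega .
\]
By \eqref{eq:mean} with a small fixed $r$, we get $\int_Xf\hc^n\geq C^{-1}$. On the other hand, if $S=\osc_X\phi_{t_0}>0$, then
\[
f\leq e^{-NS/2}+\frac2S\big(\sup_X\phi_{t_0}-\phi_{t_0}\big).
\]
Integrating this and using \eqref{eq:L1}, we find $S\leq C$. Since $V\sup_X\phi_{t_0}\geq E(\phi_0)$, we conclude that $m\geq-C$. Thus $\phi_t\geq-C$ for all $t$.

Every term of the sum in \eqref{eq:E} is now bounded below, and the sum is constant in $t$. So $\int_X\phi_t\hc^n\leq C$, and \eqref{eq:L1} gives $\phi_t\leq C$. By \eqref{eq:weighted} and Proposition \ref{prop:flow}, all derivatives of $\phi_t$ are uniformly bounded.

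\smallskip\noindent
\textbf{Step 3: the limit.}
The function $J_v^\omega(\phi_t)$ is bounded, and by \eqref{eq:dJ} its derivative is $-\int_X\dot\phi_t^2\chi_t^n$. Hence, along some sequence of times, $\phi_t$ converges smoothly to a solution $\phi_*\in\cH$ with $J_v^\omega(\phi_*)\leq J_v^\omega(\phi_0)$. The difference of two solutions satisfies a linear elliptic equation with no zeroth order term, so it is constant by the strong maximum principle. Thus $J_v^\omega(\phi_*)$ does not depend on $\phi_0$, and it is the minimum of $J_v^\omega$.
\end{proof}

%==============Section 4==========================
\section{Coercivity of the modified $J$-functional}\label{sec:coercive}

\subsection{Coercivity implies existence}
We first prove the oscillation estimate. The idea is to test $\phi$ against a Monge--Amp\`ere measure that concentrates near the minimum point of $\phi$.

\begin{lem}\label{lem:osc}
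There are constants $a_0,C>0$, depending only on $(X,\omega,\hc)$, with the following property. If $0<\chi_\phi\leq M\omega$ with $M\geq2$, then for all $a\in(0,a_0]$,
\[
\osc_X\phi\leq Ca^{-n}\big(1+\Lambda(\phi)\big)+Ca\log M .
\]
\end{lem}

\begin{proof}
Normalize $\sup_X\phi=0$, so that $\Lambda(\phi)=-E(\phi)$. Work in the coordinate ball centered at a minimum point of $\phi$, and put $r=\frac14M^{-1/2}$. Since $\ddc(-\phi)\geq-M\omega$, inequality \eqref{eq:mean} gives
\begin{equation}\label{eq:oscmean}
\osc_X\phi\leq\frac1{|B_r|}\int_{B_r}(-\phi)+C .
\end{equation}

Fix a cutoff function $0\leq\zeta\leq1$ that is supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. Set
\[
\ell=\log(|z|^2+r^2),\qquad\psi=a\zeta\ell\leq0 .
\]
The function $\psi$ is plurisubharmonic on $B_{1/2}$, and outside $B_{1/2}$ its $C^2$ norm is at most $Ca$. So $\chi_\psi>0$ for $a\leq a_0$, where $a_0\leq1$ is a uniform constant. Direct computation gives
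\[
0<\ddc\ell\leq\frac{\ddc|z|^2}{|z|^2+r^2},\qquad(\ddc\ell)^n=\frac{r^2\,(\ddc|z|^2)^n}{(|z|^2+r^2)^{n+1}},\qquad\int_{\C^n}(\ddc\ell)^n=1 .
\]
Expanding $(\hc+a\,\ddc\ell)^n$, we obtain on $B_{1/2}$
\begin{equation}\label{eq:twosided}
a^n(\ddc\ell)^n\leq\chi_\psi^n\leq a^n(\ddc\ell)^n+C|z|^{2-2n}(\ddc|z|^2)^n .
\end{equation}

On $B_r$ we have $(\ddc\ell)^n\geq2^{-n-1}r^{-2n}(\ddc|z|^2)^n$. Since $-\phi\geq0$, the left inequality in \eqref{eq:twosided} and \eqref{eq:oscmean} give
\[
\int_X(-\phi)\chi_\psi^n\geq2^{-n-1}a^n\big(\osc_X\phi-C\big).
\]
Next, on $B_{1/2}$ we have both $-\psi\leq2a|\log r|$ and $-\psi\leq-2\log|z|$. Use the first bound against the first term on the right of \eqref{eq:twosided}, and the second bound against the second term. As $|z|^{2-2n}\log|z|$ is integrable, this gives
\[
\int_X(-\psi)\chi_\psi^n\leq2a^{n+1}|\log r|+C .
\]
Finally, \eqref{eq:concave} and $E(\psi)\leq0$ give
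\[
\int_X(-\phi)\chi_\psi^n\leq\Lambda(\phi)+\int_X(-\psi)\chi_\psi^n .
\]
The last three inequalities prove the lemma, because $|\log r|\leq C\log M$.
\end{proof}

\begin{proof}[Proof that coercivity implies existence in Theorem \ref{thm:main}]
Since $\Lambda\leq I+C$, coercivity gives $J_v^\omega\geq\delta\Lambda-C$ on $\cH$. Run \eqref{eq:flow} from $\phi_0=0$, with $\e\in(0,\e_K]$ so small that $\kappa=\e\alpha^n/V\leq\delta/2$. Define
\[
J_\e(\phi)=J_v^\omega(\phi)-\e\int_X\phi\,\omega^n+\kappa E(\phi).
\]
We have $\e\int_X\phi\,\omega^n\leq\kappa V\sup_X\phi$, so
\[
J_\e\geq J_v^\omega-\kappa\Lambda\geq\frac\delta2\Lambda-C .
\]
By \eqref{eq:dJ}, and because $\kappa$ is the mean value of $\dot\phi_t$,
\[
\frac d{dt}J_\e(\phi_t)=\int_X\dot\phi_t\,(\kappa-\dot\phi_t)\,\chi_t^n=-\int_X(\dot\phi_t-\kappa)^2\chi_t^n\leq0 .
\]
Hence $\Lambda(\phi_t)\leq C$ for all $t$.

For large $t$, apply Lemma \ref{lem:osc} with $M=Ce^{Ct}$ from Proposition \ref{prop:flow} and with $a=t^{-1/(n+1)}$. It gives $\osc_X\phi_t\leq Ct^{n/(n+1)}$. Since $\sup_X\phi_t\geq E(\phi_t)/V=\kappa t$, we obtain
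\[
\inf_X\phi_t\geq\kappa t-Ct^{n/(n+1)},
\]
which is positive for large $t$. Lemma \ref{lem:average} now provides a subsolution, and Proposition \ref{prop:subsolution} provides a solution.
\end{proof}

\subsection{Existence implies coercivity}\label{sec:converse}
We record how the functional depends on $\omega$. Let $\omega'$ and $\omega=\omega'+\delta\hc+\ddc f$ be invariant K\"ahler forms, with $\delta\geq0$. The constant $c_X$ for $\omega$ exceeds the one for $\omega'$ by $n\delta$. In the difference of the two functionals \eqref{eq:Jfunctional}, the Hamiltonians cancel. Using $\frac d{ds}\chi_{s\phi}^n=n\,\ddc\phi\wedge\chi_{s\phi}^{n-1}$ and integrating by parts, we get
\begin{equation}\label{eq:change}
\begin{aligned}
J_v^\omega(\phi)-J_v^{\omega'}(\phi)&=n\int_0^1\!\!\int_X\phi\,\big(\ddc f-\delta s\,\ddc\phi\big)\wedge\chi_{s\phi}^{n-1}\,ds\\
&=\int_Xf\,(\chi_\phi^n-\hc^n)+\delta\big(I(\phi)-J(\phi)\big).
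\end{aligned}
\end{equation}
The last integral is at most $2V\sup_X|f|$ in absolute value.

\begin{proof}[Proof that existence implies coercivity in Theorem \ref{thm:main}]
Let $\phi_*$ solve \eqref{eq:J}, and choose $\delta>0$ with $\omega'=\omega-\delta\chi_{\phi_*}>0$. Then
\[
\Tr_{\chi_{\phi_*}}\omega'=c_X-n\delta+\theta_v(\chi_{\phi_*}),
\]
so $\phi_*$ also solves the modified $J$-equation for $\omega'$. By Proposition \ref{prop:subsolution}, $J_v^{\omega'}$ is bounded below. Now \eqref{eq:change} with $f=\delta\phi_*$ gives
\[
J_v^\omega\geq\delta(I-J)-C\geq\frac\delta{n+1}I-C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
By the $\p\bar\p$-lemma and \eqref{eq:change} with $\delta=0$, coercivity of $J_v^\omega$ does not depend on the choice of $\omega\in\alpha$. Apply Theorem \ref{thm:main}.
\end{proof}

%==============Section 5==========================
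\section{A Nakai--Moishezon type criterion for smooth projective toric varieties}\label{sec:toric}

Let $X$ and $T$ be as in Theorem \ref{thm:toric}. By a \emph{stratum} we mean an irreducible toric subvariety $Y\subseteq X$, that is, an orbit closure. Each stratum is a smooth toric variety, and its toric prime divisors are smooth and meet transversally along smaller strata \cite{CLS11}. The field $v$ is tangent to every stratum.

On a stratum $Y$ we use the restrictions of $\omega$, $\hc$, $v$ and $w_0$, and we write $Q_Y(\chi)=\Tr_{\chi|_Y}(\omega|_Y)$. Formula \eqref{eq:symmetric} on $Y$, with $f_1=1$, shows that the integral in \eqref{eq:numerical} is independent of $\chi$. We call $Y$ \emph{good} if there is a smooth function $\psi$ on $Y$ such that
\[
\chi_\psi>0\quad\text{and}\quad Q_Y(\chi_\psi)<w_\psi\quad\text{on }Y .
\]
When $Y$ is a point, this means $w_0(Y)>0$.

\subsection{A barrier near the toric divisors}

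\begin{lem}\label{lem:barrier}
Let $Y$ be a stratum of positive dimension whose proper substrata are all good. Then there are a continuous function $\Psi$ on $Y$, a compact subset $\Omega$ of the open orbit of $Y$, and a constant $\eta>0$ with the following property. Near each $x\in Y\setminus\Omega$ there is a smooth function $\psi\leq\Psi$ such that, at $x$,
\[
\psi=\Psi,\qquad\chi_\psi>0,\qquad Q_Y(\chi_\psi)<w_\psi-\eta .
\]
\end{lem}

\begin{proof}
Let $D_1,\dots,D_k$ be the toric prime divisors of $Y$. Let $\rho_j$ be the squared norm of a defining section of $\cO_Y(D_j)$ in any Hermitian metric. On $Y\setminus D_j$ the form $\ddc\log\rho_j$ is bounded. So is the function $(\Re v)(\log\rho_j)$, because $v$ is holomorphic and tangent to $D_j$.

Let $\Sigma$ be the family of subsets $\sigma\subset\{1,\dots,k\}$ for which $Y_\sigma=\bigcap_{j\in\sigma}D_j$ is nonempty. It is closed under taking subsets, and it contains $\emptyset$, with $Y_\emptyset=Y$.

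For nonempty $\sigma\in\Sigma$, take a function showing that $Y_\sigma$ is good, extend it smoothly to $Y$, and add $B\sum_{j\in\sigma}\rho_j$. Call the result $\psi_\sigma$. Along $Y_\sigma$, the sum $\sum_{j\in\sigma}\rho_j$ has zero differential, and its $\ddc$ is semipositive with kernel $TY_\sigma$. So $w_{\psi_\sigma}$ is independent of $B$ along $Y_\sigma$. Moreover, by block inversion, $\chi_{\psi_\sigma}$ is positive along $Y_\sigma$ for large $B$, and there $Q_Y(\chi_{\psi_\sigma})\to Q_{Y_\sigma}(\chi_{\psi_\sigma})$ uniformly as $B\to\infty$. We can therefore fix a large $B$, and then small $\delta,\eta>0$, such that for every nonempty $\sigma\in\Sigma$,
\[
\chi_{\psi_\sigma}>0\quad\text{and}\quad Q_Y(\chi_{\psi_\sigma})<w_{\psi_\sigma}-2\eta\quad\text{on }U_\sigma=\{\rho_j\leq\delta\text{ for all }j\in\sigma\}.
\]

Put $\psi_\emptyset=0$ and $S=\max_\sigma\sup_Y|\psi_\sigma|$. For $\gamma>0$ define
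\[
\Psi_\sigma=\psi_\sigma+\sum_{j\notin\sigma}\Big(\gamma\log\frac{\rho_j}\delta+2S\Big),\qquad\Psi=\max_{\sigma\in\Sigma}\Psi_\sigma .
\]
Fix $\gamma$ so small that, for every nonempty $\sigma$, we have $\chi_{\Psi_\sigma}>0$ and $Q_Y(\chi_{\Psi_\sigma})<w_{\Psi_\sigma}-\eta$ on $U_\sigma\setminus\bigcup_{j\notin\sigma}D_j$. At any point $x$, the function $\Psi_\sigma$ with $\sigma=\{j\mid x\in D_j\}$ is finite. So $\Psi$ is finite and continuous.

Suppose that $\Psi(x)=\Psi_\sigma(x)$. Then $\Psi_\sigma$ is finite at $x$, and hence smooth near $x$. If $\rho_j(x)>\delta$ for some $j\in\sigma$, then $\Psi_{\sigma\setminus\{j\}}(x)>\Psi_\sigma(x)$, which is impossible. So if $\sigma\neq\emptyset$, then $x\in U_\sigma$, and $\psi=\Psi_\sigma$ has the required properties. If $\sigma=\emptyset$, then the inequality $\Psi_\emptyset(x)\geq\Psi_{\{j\}}(x)$ gives $\rho_j(x)\geq\delta e^{-3S/\gamma}$ for every $j$. We take $\Omega$ to be the compact set defined by these last inequalities.
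\end{proof}

\subsection{The flow and induction for toric subvarieties}

\begin{prop}\label{prop:toricflow}
Let $Y$ be as in Lemma \ref{lem:barrier}. Run \eqref{eq:flow} on $Y$ from $\phi_0=0$, and suppose that its constant $\kappa$ is positive. Then $\phi_\tau>0$ on $Y$ for large $\tau$.
\end{prop}

\begin{proof}
Take $\Psi$, $\Omega$ and $\eta$ from Lemma \ref{lem:barrier}, and decrease $\eta$ so that $\eta\leq\kappa$.

We first bound $\phi_t$ on $\Omega$. On the open orbit $(\C^*)^p$, the invariant function $\phi_t-\sup_Y\phi_t$ depends only on $y=(\log|z_1|^2,\dots,\log|z_p|^2)\in\R^p$. Fix a ball in $\R^p$ whose interior contains the image of $\Omega$. On this ball the function is bounded in $L^1$ by \eqref{eq:L1}, and it becomes convex after adding $C|y|^2$, since $\chi_t>0$. Convex functions that are bounded in $L^1$ on a ball are uniformly bounded on compact subsets of its interior. As $\sup_Y\phi_t\geq\kappa t$ by Proposition \ref{prop:flow}, we get
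\begin{equation}\label{eq:interior}
\phi_t\geq\kappa t-C\quad\text{on }\Omega .
\end{equation}

Now let $(x,t)$ be a minimum point of $\phi_t-\Psi-\eta t$ on $Y\times[0,\tau]$. Suppose that $t>0$ and $x\notin\Omega$, and take $\psi$ as in Lemma \ref{lem:barrier}. Then $\phi_t-\psi-\eta t$ also has a local minimum at $(x,t)$. At this point $\dot\phi_t\leq\eta$, $\chi_t\geq\chi_\psi$ and $w_{\phi_t}=w_\psi$. Since $F_\e\leq Q_Y$, we find
\[
\eta\geq\dot\phi_t\geq w_{\phi_t}-Q_Y(\chi_t)\geq w_\psi-Q_Y(\chi_\psi)>\eta,
\]
a contradiction. So $t=0$ or $x\in\Omega$. By \eqref{eq:interior}, the minimum is then bounded below independently of $\tau$. Hence $\phi_\tau\geq\eta\tau-C$ on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Suppose first that $\phi$ solves \eqref{eq:J}. Then $w_\phi=Q(\chi_\phi)>0$. At a minimum point of $w_0$ the field $v$ vanishes, so $w_0=w_\phi$ there, and $m_X>0$. For a proper stratum $Y$, extend a $\chi_\phi$-unitary frame of $TY$ to one of $TX$. This shows that $Q_Y(\chi_\phi)<Q(\chi_\phi)=w_\phi$ on $Y$. Integrating against $\chi_\phi^p$ gives \eqref{eq:numerical}.

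Conversely, assume $m_X>0$ and \eqref{eq:numerical}. We show by induction on dimension that every proper stratum $Y$ is good. Points are good because $m_X>0$. If $\dim Y\geq1$, run the flow on $Y$ with $\e=0$. By \eqref{eq:kappa}, condition \eqref{eq:numerical} says exactly that $\kappa>0$. Proposition \ref{prop:toricflow} and Lemma \ref{lem:average} then show that $Y$ is good, since $F_0=Q_Y$.

Finally, run the flow on $X$ with $\e\in(0,\e_K]$, so that $\kappa=\e\alpha^n/V>0$. Proposition \ref{prop:toricflow} and Lemma \ref{lem:average} give a subsolution, and Proposition \ref{prop:subsolution} gives a solution.
\end{proof}

%==============References==========================
\end{document}
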